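\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Lower Bound for Near-Exact Pairwise Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an undirected weighted graph on $n$ vertices, and let $\mathcal{P}$ be a set of vertex pairs. A $\mathcal{P}$-{\em pairwise} $(1+\epsilon)$-spanner is a subgraph that preserves the distance of each of these pairs up to a factor of $1+\epsilon$. Its {\em size overhead} is the number of edges it uses per pair. Neiman and Shabat proved that $n^{1+\frac{1}{2^{\kappa+1}-1}-o(1)}$ pairs can force an overhead of $\Omega\left(\frac{1}{\epsilon\kappa^2}\right)^{\kappa}$.

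We give a short, self-contained proof of their theorem. The hard graph is obtained from a single vertex by repeating one product operation, and the stretch analysis consists of one inequality that this operation preserves. The proof also improves the overhead to $\Omega\left(\frac{1}{\epsilon\kappa}\right)^{\kappa+1}$, for the same number of pairs.
\end{abstract}

\section{Introduction}

A spanner is a sparse subgraph that approximates the distances of a graph. When only some of the distances matter, one may ask how many edges each of them costs. Let $G=(V,E)$ be an undirected $n$-vertex graph with positive edge weights, and let $\mathcal{P}\subseteq V^2$. A subgraph $S=(V,E')$ is a {\em $\mathcal{P}$-pairwise $\alpha$-spanner} if
\[d_S(u,v)\leq\alpha\cdot d_G(u,v)\qquad\text{for all }(u,v)\in\mathcal{P}~.\]
It is {\em near-exact} when $\alpha=1+\epsilon$ for a small $\epsilon>0$. Following \cite{NS24}, we call $\beta=|E'|/|\mathcal{P}|$ its {\em size overhead}.

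\subsection{The Size Overhead of Near-Exact Pairwise Spanners}

The exact case $\alpha=1$ goes back to \cite{CE06}. Near-exact pairwise spanners for weighted graphs were derived from hopsets in \cite{KP22,ES23}. For about $n^{1+1/K}$ pairs, the overhead in \cite{ES23} is roughly $\left(\frac{\log K}{\epsilon}\right)^{\log K}$.

The main theorem of Neiman and Shabat \cite[Theorem 7]{NS24} shows that this is close to optimal. For $1<\kappa\leq\log\log n$ and $0<\epsilon<\frac{1}{12\kappa}$, it gives a weighted graph and at least $n^{1+\frac{1}{2^{\kappa+1}-1}-o(1)}$ pairs, for which stretch $1+\epsilon$ requires $\beta=\Omega\left(\frac{1}{\epsilon\kappa^2}\right)^{\kappa}$. Their proof, which is the only one we are aware of, adapts the recursive graphs of Abboud, Bodwin and Pettie \cite{ABP18}.

\medskip
\noindent{\bf Our Results:} We prove this theorem from scratch, with a simpler graph and a simpler analysis. The resulting bound is also stronger. For every $k\geq1$ and $\epsilon\leq\frac1k$, we find $n^{1+\frac{1}{2^k-1}-o(1)}$ pairs that force
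\[\beta\geq\frac14\left(\frac{1}{\epsilon k}\right)^k~.\]
The precise statement is Theorem \ref{thm:Main}, and the theorem of \cite{NS24} follows by taking $k=\kappa+1$ (Corollary \ref{cor:NS}). The exponent of $\frac1\epsilon$ now agrees with the one in the lower bound of \cite{ABP18} for hopsets of the same size.

\subsection{Technical Overview}

Our graph is layered, and is the edge-disjoint union of one designated path per pair. All these paths have the same weight $D$. We maintain that for every designated path $P$, any path with the same endpoints weighs at least $D$, {\em plus $2$ for each edge of $P$ that it avoids}. A $(1+\epsilon)$-spanner can therefore drop at most $\epsilon D/2$ edges of $P$.

Given such a graph with $N$ designated paths, we arrange copies of it in $l$ columns, with about $N$ copies per column. Each old path is assigned its own slope. A new path starts in some copy in the first column and crosses the columns at one of these slopes, using the corresponding old path in each copy and a heavy edge between consecutive copies. This roughly squares the number of paths, and makes them $l$ times longer. After $k$ rounds, a designated path has about $l^k$ edges and weight about $kl^{k+1}$. For $l\approx\frac{1}{\epsilon k}$, the spanner must keep half of it.

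\medskip
\noindent{\bf Relation to earlier constructions.} The slopes come from Behrend's convexity argument \cite{B46}, and graphs with unique shortest paths were built from such slopes in \cite{A02,H03,CE06}. Replacing their vertices by copies of an inner graph is the {\em obstacle product} of Abboud and Bodwin \cite{AB17}. The form we use, with one slope per inner path, is due to Huang and Pettie \cite{HP18} and Lu \cite{L19}, who apply it once to get lower bounds for additive spanners. The two cases in the proof of Lemma \ref{lemma:Product} are also standard for this product; see \cite[Section 2]{BH22}. Recursion with geometrically growing weights, and the exponent $1+\frac{1}{2^k-1}$, are from \cite{ABP18}. Our contribution is the observation that, in weighted graphs, iterating the plain product already gives this exponent, together with the invariant that carries the induction.

The recursion in \cite{ABP18,NS24} instead uses an outer graph that is itself an {\em alternation product} of two graphs. This lets many paths share a heavy edge, which matters in unweighted graphs, where heavy edges must be subdivided. It also requires matching edge labels to ports, reversing the copies in every other layer, discarding the pairs whose ports do not match, and tracking which edges belong to only one path. Here each path has its own heavy edges, and none of these steps is needed. In addition, our invariant replaces two separate inductions of \cite{NS24}: one for the uniqueness of shortest paths, and one that counts the copies in which the spanner keeps fewer edges than a threshold.

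\subsection{Organization}

Section \ref{sec:Preliminaries} fixes notation and constructs the slopes. Section \ref{sec:LowerBound} describes the product and proves the lower bound.

\section{Preliminaries} \label{sec:Preliminaries}

Graphs are undirected and have positive edge weights. For paths $P$ and $Q$, we write $w(Q)$ for the weight of $Q$, and $|P\setminus Q|$ for the number of edges of $P$ that are not in $Q$. Logarithms are in base $2$, and all hidden constants are absolute.

\begin{definition}
Let $l\geq2$ be an integer. A subset $A$ of an abelian group is {\em $l$-free} if, for $a,b_1,\dots,b_{l-1}\in A$, the equation $b_1+\dots+b_{l-1}=(l-1)a$ implies $b_1=\dots=b_{l-1}=a$.
\end{definition}

The next lemma is a standard variant of Behrend's construction \cite{B46}.

\begin{lemma} \label{lemma:Slopes}
For all integers $n\geq l\geq2$ there is a number $\lambda=2^{O(\sqrt{\log n\log l})}$, $\lambda\geq1$, such that for every integer $1\leq N\leq n$, some abelian group $\Gamma$ with $|\Gamma|\leq\lambda N$ contains an $l$-free set of size $N$.
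\end{lemma}

\begin{proof}
Let $d=\lceil\sqrt{\log n/\log l}\,\rceil$, $r=\lceil N^{1/d}\rceil$ and $\Gamma=\mathbb{Z}_{lr}^d\times\mathbb{Z}_{ldr^2}$. Take any $N$ of the $r^d$ elements $(z,\|z\|^2)$ with $z\in\{0,\dots,r-1\}^d$. A sum of $l-1$ such elements does not wrap around in any coordinate. So if $\sum_{t=1}^{l-1}(z_t,\|z_t\|^2)=(l-1)(z,\|z\|^2)$ in $\Gamma$, then the same holds over the integers, and
\[\sum_t\|z_t-z\|^2=\sum_t\|z_t\|^2-2\Big\langle\sum_tz_t,z\Big\rangle+(l-1)\|z\|^2=0~.\]
Hence the set is $l$-free. Since $r\leq2N^{1/d}$, we have $|\Gamma|=dl^{d+1}r^{d+2}\leq\lambda N$ for
\[\lambda=dl^{d+1}2^{d+2}n^{2/d}=2^{O(\sqrt{\log n\log l})}~.\qedhere\]
\end{proof}

\section{A Lower Bound for Near-Exact Pairwise Spanners} \label{sec:LowerBound}

We first define the property that the construction maintains.

\begin{definition} \label{def:Rigid}
A {\em rigid graph} of length $m\geq0$ and weight $D$ is a graph with an indexed family of pairwise edge-disjoint {\em designated paths}, such that the following hold.
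\begin{enumerate}
    \item The vertices are partitioned into layers $0,1,\dots,m$, and every edge joins two consecutive layers. The edges between layers $i-1$ and $i$ form the $i$-th {\em gap}. They all have the same weight $w_i$, and $w_1+\dots+w_m=D$.
    \item Every designated path has $m$ edges and runs from layer $0$ to layer $m$. In particular, its weight is $D$.
    \item For every designated path $P$ and every path $Q$ with the same endpoints,
    \begin{equation} \label{eq:Rigid}
        w(Q)\geq D+2|P\setminus Q|~.
    \end{equation}
\end{enumerate}
\end{definition}

For example, a single vertex, with its edgeless path designated any number of times, is a rigid graph of length $0$ and weight $0$. The following lemma turns a rigid graph into a longer one.

\begin{lemma} \label{lemma:Product}
Let $H$ be a rigid graph of length $m$ and weight $D$, with $h$ vertices and $N$ designated paths. Let $\Gamma$ be a finite abelian group that contains an $l$-free set $A$ of size $N$. Then there is a rigid graph $H'$ with $l|\Gamma|h$ vertices and $|\Gamma|N$ designated paths, whose length and weight are
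\[m'=lm+l-1\qquad\text{and}\qquad D'=lD+(l-1)m'~.\]
\end{lemma}

\begin{proof}
Index the designated paths of $H$ as $(P_a)_{a\in A}$. Take disjoint copies $H_{t,x}$ of $H$, for $0\leq t\leq l-1$ and $x\in\Gamma$, and place layer $i$ of $H_{t,x}$ in layer $t(m+1)+i$ of $H'$. For every $t<l-1$, $x\in\Gamma$ and $a\in A$, add an edge of weight $m'$ from the last vertex of $P_a$ in $H_{t,x}$ to the first vertex of $P_a$ in $H_{t+1,x+a}$. We call this edge a {\em link of slope $a$}. The links form $l-1$ of the gaps of $H'$.

For $a\in A$ and $x\in\Gamma$, the designated path $P_{a,x}$ follows $P_a$ in each of the copies
\[H_{0,x},\;H_{1,x+a},\;\dots,\;H_{l-1,x+(l-1)a}~,\]
and moves between them along links of slope $a$. Any edge of $P_{a,x}$ determines $a$, since a link has only one slope, and the paths $P_a$ within a copy are edge-disjoint. The copy $H_{t,x+ta}$ in which the edge starts then determines $x$. So the new paths are edge-disjoint. Properties 1 and 2 hold by construction.

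To prove (\ref{eq:Rigid}), let $P=P_{a,x}$, and let $Q$ be a path with the same endpoints. Since $Q$ runs from the first layer to the last, it crosses every gap an odd number of times. If it crosses some gap of links at least three times, then
\[w(Q)\geq D'+2m'\geq D'+2|P\setminus Q|~,\]
because $P$ has only $m'$ edges.

Otherwise, $Q$ crosses each gap of links exactly once, and so in the forward direction. It starts in $H_{0,x}$ and ends in $H_{l-1,x+(l-1)a}$, so the slopes of its $l-1$ links sum to $(l-1)a$. As $A$ is $l$-free, they all equal $a$, which means that $Q$ and $P$ use the same links. Deleting these links splits $P$ and $Q$ into subpaths $P^t$ and $Q^t$ of $H_{t,x+ta}$, where $P^t$ is the copy of $P_a$, and $Q^t$ has the same endpoints as $P^t$. Applying (\ref{eq:Rigid}) in each copy gives
\[w(Q)\geq(l-1)m'+\sum_{t=0}^{l-1}\left(D+2|P^t\setminus Q^t|\right)=D'+2|P\setminus Q|~.\qedhere\]
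\end{proof}

The lower bound follows by applying this lemma $k$ times.

\begin{theorem} \label{thm:Main}
Let $k\geq1$ be an integer, let $0<\epsilon\leq\frac1k$, and set $l=\left\lfloor\frac{1}{\epsilon k}\right\rfloor+1$. For every integer $n\geq l^k$, there is a weighted $n$-vertex graph $G=(V,E)$ and a set $\mathcal{P}\subseteq V^2$ with
\[|\mathcal{P}|\geq n^{1+\frac{1}{2^k-1}}\cdot2^{-O\left(k\log l+\sqrt{\log n\log l}\right)}~,\]
such that every $\mathcal{P}$-pairwise $(1+\epsilon)$-spanner of $G$ has at least $\frac14\left(\frac{1}{\epsilon k}\right)^k\cdot|\mathcal{P}|$ edges.
\end{theorem}

\begin{proof}
Note that $l\geq2$. Take $\lambda$ from Lemma \ref{lemma:Slopes}, and let $q=n^{\frac{1}{2^k-1}}$ and $p=\left\lfloor\frac{q}{l\lambda}\right\rfloor$.

\medskip
\noindent{\bf The graph.} Suppose first that $p\geq1$. For $j=0,\dots,k$, we construct a rigid graph $H_j$ of length $m_j=l^j-1$ and weight $D_j$, with $n_j$ vertices and $N_j$ designated paths, such that
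\[\frac{N_j}{n_j}=\frac{p}{l^j}~,\qquad n_j\leq q^{2^j-1}~,\qquad D_j\leq j(l-1)m_j~.\]
Let $H_0$ be a single vertex, with its edgeless path designated $p$ times. For $j<k$ we have $N_j\leq pn_j\leq q^{2^j}\leq n$, so Lemma \ref{lemma:Slopes} gives an $l$-free set of size $N_j$ in a group $\Gamma$ with $|\Gamma|\leq\lambda pn_j$. Let $H_{j+1}$ be the graph that Lemma \ref{lemma:Product} builds from $H_j$ and this set. The ratio of paths to vertices is divided by $l$, and since $lm_j\leq m_{j+1}$,
\[n_{j+1}\leq l\lambda p\cdot n_j^2\leq q^{2^{j+1}-1}~,\qquad D_{j+1}=lD_j+(l-1)m_{j+1}\leq(j+1)(l-1)m_{j+1}~.\]
If instead $p=0$, let $H_k$ consist of one designated path on $l^k$ vertices, with unit weights.

In both cases $H_k$ is a rigid graph of length $m_k=l^k-1$, with $n_k\leq n$, $D_k\leq k(l-1)m_k$ and $N_k/n_k=\max\{p,1\}/l^k$. Let $G$ consist of $\lfloor n/n_k\rfloor$ disjoint copies of $H_k$, padded with isolated vertices to $n$ vertices. Let $\mathcal{P}$ be the set of endpoint pairs of the designated paths. These pairs are distinct: two designated paths with the same endpoints are edge-disjoint and have equal weight, contradicting (\ref{eq:Rigid}). Therefore
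\[|\mathcal{P}|\geq\frac{n}{2n_k}\cdot N_k\geq\frac{nq}{4\lambda l^{k+1}}~,\]
which is the claimed number of pairs.

\medskip
\noindent{\bf The size of a spanner.} Let $S$ be a $\mathcal{P}$-pairwise $(1+\epsilon)$-spanner, and let $P$ be a designated path. Then $S$ contains a path $Q$ with the same endpoints and $w(Q)\leq(1+\epsilon)D_k$. By (\ref{eq:Rigid}) and the choice of $l$,
\[2|P\setminus Q|\leq\epsilon D_k\leq\epsilon k(l-1)m_k\leq m_k~.\]
So $S$ contains at least $\frac{m_k}{2}\geq\frac{l^k}{4}\geq\frac14\left(\frac{1}{\epsilon k}\right)^k$ edges of $P$. The designated paths are edge-disjoint, and summing over them proves the theorem.
\end{proof}

We now recover the theorem of \cite{NS24}. Its $o(1)$ term presumes that $\epsilon$ is not too small in terms of $n$, and we state this assumption explicitly.\footnote{Some such assumption is necessary, since overhead $n-1$ always suffices. The estimate of $|\mathcal{P}|$ in \cite{NS24} loses a factor of $2^{O(\kappa\log l'+\kappa\sqrt{\log n\log l'})}$, where $l'=\lfloor\frac{1}{6\epsilon\kappa}\rfloor$. To bound it by $n^{o(1)}$ one needs $\kappa^2\log l'=o(\log n)$, and for $\kappa\leq\log\log n$ this implies the assumption of Corollary \ref{cor:NS}.} It holds, for instance, whenever $\frac1\epsilon$ is at most polylogarithmic in $n$.

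\begin{corollary} \label{cor:NS}
Let $1<\kappa\leq\log\log n$ be an integer, and let $0<\epsilon<\frac{1}{12\kappa}$ satisfy $\kappa\log\frac1\epsilon=o(\log n)$. For all large enough $n$, there is a weighted $n$-vertex graph and a set $\mathcal{P}$ of at least $n^{1+\frac{1}{2^{\kappa+1}-1}-o(1)}$ pairs, for which every $\mathcal{P}$-pairwise $(1+\epsilon)$-spanner has size overhead
\[\beta\geq\frac14\left(\frac{1}{\epsilon(\kappa+1)}\right)^{\kappa+1}\geq\left(\frac{1}{\epsilon\kappa^2}\right)^{\kappa}~.\]
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:Main} with $k=\kappa+1$. Here $\epsilon k<\frac18$ and $l\leq\frac1\epsilon$, so $k\log l=o(\log n)$. Hence $l^k\leq n$ for large $n$, and the loss in $|\mathcal{P}|$ is $n^{o(1)}$. The last inequality holds because $\frac{1}{\epsilon k}\geq4$ and $k\leq\kappa^2$.
\end{proof}

\begin{remark}
The proof bounds the cost of each pair separately. So, as in \cite{NS24}, the same overhead is forced by every nonempty subset of $\mathcal{P}$.
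\end{remark}

\end{document}
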